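\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\grade}{grade}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Fil}{Fil}
\newcommand{\Oo}{\mathcal O}
\newcommand{\LL}{\mathcal L}
\newcommand{\RR}{\mathcal R}
\newcommand{\NN}{\mathcal N}
\newcommand{\TT}{\mathcal T}
\newcommand{\EE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
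\newcommand{\m}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\PP}{\mathbf P}
\newcommand{\Gm}{\mathbf G_m}

\begin{document}

\title[Parafactoriality beyond complete intersections]{The local Lefschetz theorem for the Picard group and parafactoriality beyond complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a local Lefschetz theorem for the Picard group in which the equations need not form a regular sequence. If their number exceeds the grade by $\delta$, the theorem holds when $\delta!$ is invertible, and it fails in every characteristic $p\le\delta$. We deduce that a noetherian local ring of depth $\ge3$ and geometric depth $\ge4$ is parafactorial if its residue characteristic is zero or exceeds its complete intersection defect. For every prime $p$ we construct reduced rings, of equal and of mixed characteristic, showing that the last condition cannot be dropped.
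\end{abstract}

\maketitle

\section*{Introduction}

A noetherian local ring $R$, with punctured spectrum $U_R$, is \emph{parafactorial} if $\depth R\ge2$ and $\Pic(U_R)=0$. Grothendieck proved that complete intersections of dimension $\ge4$ are parafactorial, and deduced Samuel's conjecture \cite[XI 3.13, 3.14]{SGA2}. His proof cuts by one nonzerodivisor at a time, using the local Lefschetz theorem \cite[XI 3.17]{SGA2}. Our aim is to remove the assumption that the equations form a regular sequence.

Write $\widehat R=Q/I$ with $Q$ regular, and let $\mu(I)$ be the minimal number of generators of $I$. The \emph{geometric depth} of $R$ is $\dim Q-\mu(I)$ \cite[XIV 5.3]{SGA2}. It equals $\dim R-\delta(R)$, where $\delta(R)=\mu(I)-\operatorname{ht}I$ is the \emph{defect} of $R$, which vanishes exactly for complete intersections. In the purity theorems for \'etale cohomology and for the fundamental group, the dimension of a complete intersection can be replaced by the geometric depth of an arbitrary ring: see \cite[XIV 5.6]{SGA2}, \cite{Cu} and, in full generality, \cite{CS}, where it is called the virtual dimension. The corresponding assertion for the Picard group would be:

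\begin{quote}
(P) \emph{A noetherian local ring of depth $\ge3$ and geometric depth $\ge4$ is parafactorial.}
\end{quote}

Here is what we prove. Sections 2 and 3 contain the \emph{Lefschetz theorem} (\ref{lef}). It compares line bundles on $U_{S/I}$ with line bundles on its neighbourhoods in $U_S$, for any ideal $I$ with $q$ generators, provided $\depth S\ge q+4$ and $\depth S/I\ge3$. The comparison is bijective if $\delta!$ is invertible, where $\delta=q-\grade I$. In Section 4 we deduce the \emph{parafactoriality theorem} (\ref{para}): assertion (P) is true when $\delta(R)!$ is invertible in $R$. In the remaining cases $\Pic(U_R)$ is killed by the least power of the residue characteristic that exceeds $\delta(R)$. Defect $0$ is Grothendieck's theorem, and defect $1$ also needs no condition on the characteristic. Samuel's conjecture extends in the same way (\ref{samuel}).

Sections 5 to 7 concern the condition on the characteristic. For the Lefschetz theorem it is optimal: there is a counterexample for every pair $p\le\delta$ (\ref{sharp}). Moreover (P) itself is false in every positive residue characteristic, even for reduced rings of arbitrarily large depth and geometric depth (\ref{counter}). We do not determine the least defect for which (P) fails in a given characteristic.

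For local rings of complex varieties, (P) can be approached through the exponential sequence and topological Lefschetz theorems, and we claim no novelty in that case. Hartshorne and Ogus \cite{HO} treat rings of small embedding codimension in characteristic zero; see also \cite{DT}. In characteristic $p$, \'etale methods leave $p$-torsion uncontrolled, as in Lyubeznik's work on projective varieties of small codimension \cite{L}. \v Cesnavi\v cius and Scholze \cite{CS} control it for complete intersections. Koll\'ar \cite{K} and Bhatt and de Jong \cite{BdJ} weaken the depth hypothesis in the injectivity half of the Lefschetz theorem for one nonzerodivisor.

Several of our tools are borrowed. Derived quotients are used for purity questions in \cite{CS}. Algebraization along several equations is due to Raynaud \cite{R} and Faltings \cite{F}; we include a proof of the case we need. Proposition \ref{log} rests on a theorem of Quillen, and has an analogue for ring spectra in \cite{MS}. The class $\beta$ of Section 5 is a form of Serre's Bockstein operation, whose role for Picard schemes is explained in \cite[Lecture 27]{M}. Lemma \ref{bruns} is a variant of a construction of Bruns \cite{Br}.

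\section{Recollections}

Let $S$ be a noetherian local ring and $\delta\ge0$ an integer. We put $e(\delta)=1$ if $\delta!$ is invertible in $S$. Otherwise the residue characteristic $p$ satisfies $0<p\le\delta$, and $e(\delta)$ denotes the least power of $p$ greater than $\delta$.

For a simplicial commutative ring $C$, let $\Gm(C)$ be its derived group of units. This is a connective complex of abelian groups, invariant under weak equivalence, whose underlying space is the union of the components of $C$ that are invertible in $\pi_0C$. Thus $\pi_0\Gm(C)=(\pi_0C)^\times$, and $\pi_i\Gm(C)=\pi_iC$ for $i\ge1$. If $C\to C'$ is surjective with nilpotent kernel $\fb$, the fibre of $\Gm(C)\to\Gm(C')$ is the simplicial group $1+\fb$.

If $C$ is an $S$-algebra, localization gives complexes of abelian sheaves $\widetilde C$ and $\Gm(\widetilde C)$ on $\Spec S$. For an open set $U$, the group $H^1(U,\Gm(\widetilde C))$ is the Picard group of the derived scheme defined by $C$ over $U$. With homological truncations, we put
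\[
J(C)=\tau_{\ge1}\widetilde C,\qquad J^\times(C)=\tau_{\ge1}\Gm(\widetilde C).
\]

We shall use the following result (\cite[Theorem 6.12]{Q}; see also \cite[\S4]{Bh}).

\begin{theorem}[Quillen]\label{quillen}
Let $\fa$ be an ideal of a simplicial ring. Suppose that $\fa_0=0$ and that each $\fa_m$ is generated by a regular sequence. Then $\pi_i(\fa^r)=0$ for $i<r$.
\end{theorem}

\section{Comparison of $J^\times(C)$ and $J(C)$}

\begin{proposition}\label{log}
Let $S$ be a noetherian local ring and $C$ a simplicial $S$-algebra, of finite type in each degree, with $\pi_iC=0$ for $i>\delta$. In the derived category of abelian sheaves on $\Spec S$, multiplication by $e(\delta)$ on $J^\times(C)$ factors through $J(C)$. If $\delta!$ is invertible, the two complexes are isomorphic.
\end{proposition}

\begin{proof}
Attach to $C$ cells of dimension $\ge2$, finitely many in each dimension, so as to obtain a simplicial ring $\overline C$ with $\pi_0\overline C=\pi_0C$ and no higher homotopy. Let $D^m$ be the simplicial abelian group whose normalized complex is $\ZZ\xrightarrow{\,1\,}\ZZ$ in degrees $m$ and $m-1$. A cell $z$ of dimension $m$, attached so that $d_iz=0$ for $i>0$, defines a map $D^m\to\overline C$. Taking one $D^m$ for each cell, we get
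\[
C\longrightarrow C'=C\otimes\Sym\Bigl(\bigoplus D^m\Bigr)\longrightarrow\overline C .
\]
The first arrow is a weak equivalence, because each $D^m$ is contractible. In each degree, $C'$ is a polynomial ring over $\overline C$, whose variables are the degeneracies of the boundaries of the discs, and the second arrow is a retraction. Its kernel $\fa$ is therefore generated by a regular sequence in each degree, and $\fa_0=0$.

Put $C''=C'/\fa^{\delta+1}$ and $\fb=\fa/\fa^{\delta+1}$. By \ref{quillen}, $C\to C''$ is an isomorphism on $\pi_i$ for $i\le\delta$. Since $C''/\fb=\overline C$ is equivalent to $\pi_0C''$, we obtain
\[
J(C)\simeq\tau_{\le\delta}\widetilde\fb,\qquad J^\times(C)\simeq\tau_{\le\delta}(1+\widetilde\fb).
\]
Now $\fb^{\delta+1}=0$. If $\delta!$ is invertible, the logarithm is an isomorphism of simplicial sheaves of groups $1+\widetilde\fb\to\widetilde\fb$. Otherwise write $e(\delta)=p^{a+1}$, so that $p^a\le\delta<p^{a+1}$. The formulas
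\[
1+z\longmapsto\sum_{j=1}^{\delta}(-1)^{j-1}\frac{p^a}{j}z^j,\qquad
z\longmapsto\sum_{j=0}^{\delta}\frac{p^j}{j!}z^j
\]
have coefficients in $\ZZ_{(p)}$. They define homomorphisms $1+\widetilde\fb\to\widetilde\fb\to1+\widetilde\fb$ whose composite is the $p^{a+1}$-th power. Indeed, these are polynomial identities modulo terms of degree $>\delta$, and can be checked over $\mathbf Q$.
\end{proof}

\section{Comparison of $\Pic(W)$ and $\Pic(Y)$}

In this section $(S,\m)$ is a complete noetherian local ring and $I=(f_1,\dots,f_q)\subset\m$. We put $R=S/I$ and $\delta=q-\grade I$, where the grade is the maximal length of a regular sequence in $I$. We write $U=U_S$ and $Y=U_R$. The letter $W$ denotes a variable open neighbourhood of $Y$ in $U$, and $\widehat U$ is the formal completion of $U$ along $Y$.

\begin{theorem}[Lefschetz theorem]\label{lef}
Suppose that $\depth S\ge q+4$ and $\depth R\ge3$. Then the kernel and the cokernel of
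\[
\rho\colon\varinjlim_W\Pic(W)\longrightarrow\Pic(Y)
\]
are killed by $e(\delta)$. In particular, $\rho$ is an isomorphism if $\delta!$ is invertible in $S$.
\end{theorem}

\begin{corollary}\label{lefcor}
Suppose moreover that $S_\fp$ is parafactorial for every $\fp\in U\smallsetminus Y$ with $\dim S/\fp\le q$. Then the same conclusions hold for $\Pic(U)\to\Pic(Y)$.
\end{corollary}

Indeed, by Krull's theorem every $\fp\in U\smallsetminus W$ has $\dim S/\fp\le q$, so that $\Pic(U)=\Pic(W)$ by \cite[XI 3.3]{SGA2}.

To prove the theorem we introduce, for $r\ge1$, the simplicial rings
\[
K_r=S\otimes^{\mathbf L}_{\ZZ[y_1,\dots,y_q]}\ZZ[y]/(y)^r,\qquad y_i\mapsto f_i ,
\]
and the derived schemes $Y_r$ which they define over $U$. All have the same underlying space as $Y$, and $\pi_0K_r=S/I^r$. The ring $K=K_1$ has a model of finite type over $S$ in each degree. Its underlying complex is the Koszul complex of the $f_i$, so $\pi_iK=0$ for $i>\delta$. The map $K_{r+1}\to K_r$ is a square-zero extension by $K\otimes\ZZ[y]_r$, where $\ZZ[y]_r$ is the group of forms of degree $r$. In the next three lemmas we assume only that $\depth S\ge q+4$.

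\begin{lemma}\label{coh}
We have $H^0(Y,K)=R$, $H^1(Y,K)=H^2(Y,K)=0$ and $H^0(\widehat U,\Oo)=S$.
\end{lemma}

\begin{proof}
The Koszul complex consists of free modules in cohomological degrees $-q,\dots,0$, so $H^i_\m(K)=0$ for $i\le3$. This gives the assertions on $K$ and, by d\'evissage, $H^0(Y,K_r)=S/I^r$. For $i>0$ the modules $\pi_iK_r=\Tor_i^{S[y]}(S,S[y]/(y)^r)$ form an essentially zero system, by the Artin--Rees lemma, and they vanish for $i>q$. Hence $\varprojlim H^0(Y,\Oo_U/I^r)=\varprojlim H^0(Y,K_r)=S$.
\end{proof}

\begin{lemma}\label{inj}
A line bundle $L$ on $W$ which is trivial on $Y_1$ is trivial on a neighbourhood of $Y$.
\end{lemma}

\begin{proof}
Since $H^1(Y,K)=0$, a generator of $L$ on $Y_1$ lifts successively to all the $Y_r$. So $L$ is trivial on $\widehat U$. As $W$ is quasi-affine, $L$ and $L^{-1}$ are generated by their sections, and $L$ is the image of a matrix $\mu\colon\Oo^s\twoheadrightarrow L\hookrightarrow\Oo^{s'}$ whose second arrow is locally split. The formal trivialization writes $\mu=ba$ on $\widehat U$, with $a\colon\Oo^s\to\Oo$ surjective and $b\colon\Oo\to\Oo^{s'}$ locally split. By \ref{coh} the entries of $a$ and $b$ lie in $S$. The equality $\mu=ba$, and the stated properties of $a$ and $b$, then hold on a neighbourhood of $Y$. There the image of $\mu$ is free.
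\end{proof}

\begin{lemma}\label{surj}
Let $\LL_1$ be a line bundle on $Y_1$. Its restriction to $Y$ extends to a line bundle on a neighbourhood of $Y$.
\end{lemma}

\begin{proof}
Since $H^2(Y,K)=0$, we can lift $\LL_1$ successively to line bundles $\LL_r$ on $Y_r$. The sheaves $\pi_0\LL_r$ define a line bundle $\widehat L$ on $\widehat U$. Let us show that it is generated by its sections.

First, $H^1(Y,\LL_1)$ has finite length. As a complex on $U$, $\LL_1$ is locally isomorphic to $K$. Extend it to a bounded complex $E$ of finite $S$-modules, and let $\omega^\bullet$ be the normalized dualizing complex of $S$. By local duality $\Ext^{-2}(K,\omega^\bullet)=0$, so $\Ext^{-2}(E,\omega^\bullet)$ vanishes on $U$, and its Matlis dual $H^2_\m(E)$ has finite length. The module $H^1(E)$ has finite length too, whence the claim.

We now use the argument of \cite[$0_{\mathrm{III}}$ 13.7.7]{EGA}. Let
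\[
b_r\colon H^0(Y,\LL_r)\longrightarrow H^1(Y,\LL_1)\otimes\ZZ[y]_r
\]
be the obstruction to lifting a section to $\LL_{r+1}$. Multiplication by $y_i$ gives a map $\LL_r\to\LL_{r+1}$, and $b_{r+1}(y_is)=y_ib_r(s)$. The images of the $b_r$ thus form a graded submodule of a finite $S[y]$-module. It is generated in degrees $\le r_0$, for some $r_0$. If $r>r_0$ and $s\in H^0(Y,\LL_r)$, then $b_r(s)=b_r(\sum y^\alpha s_\alpha)$ with all $|\alpha|\ge r-r_0$. So $s-\sum y^\alpha s_\alpha$ lifts to $\LL_{r+1}$ and agrees with $s$ in $\LL_{r-r_0}$. By iteration, every section of $\LL_1$ that lifts to $\LL_{r_0+1}$ lifts to a compatible system of sections of all the $\LL_r$.

The sections that lift to $\LL_{r_0+1}$ form a submodule of finite colength in $H^0(Y,\LL_1)$. Since $U$ is quasi-affine, they generate $\pi_0\LL_1$. Hence $\widehat L$ is generated by its sections.

The same holds for $\widehat L^{-1}$, so $\widehat L$ is the image of a matrix $\mu$ with entries in $H^0(\widehat U,\Oo)=S$. Completion is exact, so the image of $\mu$ on $U$ is a coherent sheaf with completion $\widehat L$. It is invertible near $Y$.
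\end{proof}

\begin{proof}[Proof of \ref{lef}]
Since $\depth R\ge3$, we have $H^0(Y,\Oo_Y)=R$ and $H^1(Y,\Oo_Y)=0$. By \ref{coh}, the triangle $J(K)\to\widetilde K\to\widetilde R$ gives $H^1(Y,J(K))=H^2(Y,J(K))=0$. By \ref{log}, the outer terms of the exact sequence
\[
H^1(Y,J^\times(K))\longrightarrow\Pic(Y_1)\longrightarrow\Pic(Y)\longrightarrow H^2(Y,J^\times(K))
\]
are killed by $e=e(\delta)$. If $L\in\Pic(W)$ is trivial on $Y$, then $L^e$ is trivial on $Y_1$, and \ref{inj} applies. If $L\in\Pic(Y)$, then $L^e$ lifts to $Y_1$, and \ref{surj} applies.
\end{proof}

\section{Application to parafactorial rings}

\begin{theorem}[Parafactoriality theorem]\label{para}
Let $R$ be a noetherian local ring of defect $\delta$, with $\depth R\ge3$ and $\dim R\ge\delta+4$. Then $\Pic(U_R)$ is killed by $e(\delta)$. In particular, $R$ is parafactorial if its residue characteristic is zero or greater than $\delta$.
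\end{theorem}

\begin{proof}
Write $\widehat R=Q/I$ with $Q$ complete regular and $q=\mu(I)$. Then $q-\grade I=\delta$ and $\dim Q\ge q+4$. Since $Q$ is factorial, $\Pic(W)=0$ for every open subset $W$ of $\Spec Q$. By \ref{lef}, $\Pic(U_{\widehat R})$ is killed by $e(\delta)$. Finally $\Pic(U_R)\to\Pic(U_{\widehat R})$ is injective: if $L$ becomes trivial, then $\Gamma(U_R,L)\otimes\widehat R\simeq\widehat R$, so $\Gamma(U_R,L)$ is free of rank one.
\end{proof}

\begin{corollary}
A noetherian local ring of defect $1$, dimension $\ge5$ and depth $\ge3$ is parafactorial, whatever its characteristic.
\end{corollary}

\begin{corollary}\label{samuel}
Let $R$ be a quotient of a regular local ring. Suppose that $R$ satisfies $(S_3)$ and that $\delta!$ is invertible in $R$, where $\delta=\delta(R)$. If $R_\fp$ is factorial whenever $\dim R_\fp\le\delta+3$, then $R$ is factorial.
\end{corollary}

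\begin{proof}
The number $\mu(I)-\operatorname{ht}I$ does not increase under localization. So by \ref{para} every $R_\fp$ of dimension $\ge\delta+4$ is parafactorial. We conclude by induction on $\dim R_\fp$, using \cite[XI 3.10]{SGA2}: a parafactorial local ring whose other localizations are factorial is factorial.
\end{proof}

\begin{remark}
Neither of the numbers $3$ and $4$ in (P) can be lowered, in any characteristic. The cones over $\PP^1\times\PP^1$ and $\PP^1\times\PP^2$ are Cohen--Macaulay of geometric depth $3$, and are not parafactorial. If $M$ is the module of Lemma \ref{M}, taken with $c=3$, the square-zero extension $Q\oplus M$ has depth $2$, bounded defect and arbitrarily large dimension, and $\Pic(U_{Q\oplus M})=H^2_\m(M)\ne0$.
\end{remark}

\section{The obstruction to lifting an exponential}

Both counterexamples come from the construction of this section. Fix a prime $p$. Let $X$ be a separated noetherian $\ZZ_{(p)}$-scheme on which every global function congruent to $1$ modulo $p$ is invertible. Suppose given a \emph{nonsplit} extension of coherent sheaves
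\[
0\longrightarrow M\longrightarrow M_+\longrightarrow\Oo_X\longrightarrow0,
\]
with class $x\in H^1(X,M)$, and a graded quasi-coherent commutative algebra $A=\bigoplus_{i\ge0}A_i$ with $A_0=\Oo_X$ and $A_1=M$. Put
\[
B=A\otimes_{\Sym M}\Sym M_+ .
\]
Locally $B=A[t]$, where $t\in M_+$ lifts $1$. The derivation $\partial=d/dt$ does not depend on $t$, and gives exact sequences
\begin{equation}\label{AB}
0\longrightarrow A_i\longrightarrow B_i\xrightarrow{\ \partial\ }B_{i-1}\longrightarrow0\qquad(0<i<p).
\end{equation}

Let $A'=A/A_{\ge p}$. The polynomial $\exp(z)=\sum_{i<p}z^i/i!$ is an isomorphism of sheaves of groups $A'_+\to1+A'_+$. For $a\in H^0(X,\Oo_X)$ we thus have a line bundle $\exp(ax)$ on $(X,A')$.

Choose an exact sequence of coherent sheaves $0\to G\to F\to M\to0$, and let $\gamma\in H^2(X,G)$ be the boundary of $x$. We make
\[
A^\dagger=\Oo_X\oplus F\oplus A_2\oplus\dots\oplus A_p
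\]
into an algebra by computing products of elements of positive degree in $A/A_{>p}$, through $F\to M$. It is an extension of $A'$ by the ideal $G\oplus A_p$, which is killed by $A^\dagger_+$. Pushing out along a map of quasi-coherent sheaves $\varphi\colon G\oplus A_p\to E$ gives a square-zero extension of algebras
\[
0\longrightarrow E\longrightarrow\RR(\varphi)\longrightarrow A'\longrightarrow0 .
\]

\begin{lemma}\label{beta}
\textup{(i)} The obstruction to lifting $x$ to $H^1(X,\RR(\varphi))$ is $\varphi(\gamma)$.

\textup{(ii)} There is a class $\beta\in H^2(X,A_p)$, independent of $\varphi$ and $a$, such that the obstruction to lifting $\exp(ax)$ to $(X,\RR(\varphi))$ is $\varphi(a\gamma+a^p\beta)$.

\textup{(iii)} If $H^1(X,B_p)=0$, then $\beta\ne0$.
\end{lemma}

\begin{proof}
Assertion (i) is clear. On a finite affine cover choose lifts $t_i\in M_+$ of $1$. Put $x_{ij}=t_j-t_i$ and lift it to $\tilde x_{ij}\in F$. In $A^\dagger$ we have
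\[
\exp(a\tilde x_{ij})\exp(a\tilde x_{jl})\exp(a\tilde x_{il})^{-1}
=1+a(\tilde x_{ij}+\tilde x_{jl}-\tilde x_{il})+a^p\beta_{ijl},
\]
where $\beta_{ijl}\in A_p$ is a form of degree $p$ in $x_{ij}$ and $x_{jl}$. The components of degrees $2,\dots,p-1$ vanish because they can be computed in $A'$. This proves (ii).

Suppose that $H^1(X,B_p)=0$ and $\beta=0$. There are then $w_{ij}\in A_p$ such that $g_{ij}=\exp(x_{ij})+w_{ij}$ is a multiplicative cocycle in $A/A_{>p}$. In $B/B_{>p}$ we have
\[
g_{ij}\exp(t_i)\exp(t_j)^{-1}=1+v_{ij},
\]
where $(v_{ij})$ is a cocycle with values in $B_p$. Write $v_{ij}=v_j-v_i$ and put $s_i=\exp(t_i)+v_i$. Then $g_{ij}s_i=s_j$. Since $\partial$ is $A$-linear, the element $\partial s_i/s_i$ of $B/B_{\ge p}$ does not depend on $i$. It equals $1+\sigma$, where
\[
\sigma=\partial v_i-\frac{t_i^{p-1}}{(p-1)!}\in H^0(X,B_{p-1}).
\]
So $\partial^{p-2}\sigma$ is a global section of $B_1=M_+$. Its image in $\Oo_X$ is $\partial^{p-1}\sigma=\partial^pv_i-1$, which is congruent to $-1$ modulo $p$ and hence invertible. The extension $M_+$ therefore splits, a contradiction.
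\end{proof}

We shall choose $\varphi$ so that $\varphi(\gamma+\beta)=0$ and $\varphi(\gamma)\ne0$. The line bundle $\exp(x)$ then lifts to $\RR(\varphi)$, while the class $x$ does not.

\section{Study of the Lefschetz theorem for $\delta\ge p$}

\begin{theorem}\label{sharp}
Let $k$ be a field of characteristic $p>0$, and let $\delta\ge p$. There exist a complete noetherian local $k$-algebra $S$ and an ideal $I$ of grade $1$, generated by $q=\delta+1$ elements, such that $\depth S\ge q+4$, $\depth S/I\ge3$, and the map $\rho$ of \ref{lef} is not surjective.
\end{theorem}

In this section $N=\delta+4$ and $\PP=\PP^N_k$. We write $M=\Omega^1_\PP$, and $x\in H^1(\PP,M)$ is the class of the Euler sequence.

\begin{lemma}\label{proj}
There is a finite $\Oo_\PP$-algebra $\RR=\Oo_\PP\oplus\NN$, where $\NN$ is an ideal, such that:
\begin{enumerate}
\item[(a)] $\NN^{p+1}=0$, and the quotients $\NN^m/\NN^{m+1}$ are locally free;
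\item[(b)] $H^0(\PP,\NN)=H^1(\PP,\NN)=0$;
\item[(c)] the square-zero extension $\Oo_\PP\oplus M$ is a quotient of $\RR$, and the line bundle $1+x$ lifts to a line bundle $L$ on $(\PP,\RR)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We apply Section 5 with $M_+=\Oo(-1)^{N+1}$, $A=\Sym M$, and $F$ a sum of copies of $\Oo(-2)$. Each $B_i$ is a sum of copies of $\Oo(-i)$. Hence $\beta\ne0$ and $H^0(A_i)=0$ for $i>0$. By \eqref{AB}, $H^1(A_i)=0$ for $1<i<p$. Also $H^1(M)=kx$, $H^0(G)=H^1(G)=0$ and $\gamma\ne0$.

Let $V$ be the universal extension of $H^1(A_p)\otimes\Oo$ by $A_p$. Then $H^0(V)=H^1(V)=0$, and $H^2(A_p)$ injects into $H^2(V)$. Choose $d>0$ with $H^2((G\oplus V)(d))=0$. Let $Z$ be the kernel of the map $\Oo(-d)^{N+1}\to\Oo$ given by the $d$-th powers of the coordinates. We have $H^0(Z)=0$ and $H^1(Z)=k$, and the map $\Ext^1(Z,G\oplus V)\to H^2(G\oplus V)$ is surjective. So there is an extension
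\[
0\longrightarrow G\oplus V\longrightarrow E\longrightarrow Z\longrightarrow0
\]
whose boundary map sends a generator of $H^1(Z)$ to $\gamma+\beta$. Let $\varphi\colon G\oplus A_p\to E$ be the inclusion. Then $H^0(E)=H^1(E)=0$ and $\varphi(\gamma+\beta)=0$. Moreover $\varphi(\gamma)\ne0$, because $\beta\ne0$.

Take $\RR=\RR(\varphi)$. Properties (b) and (c) follow from \ref{beta}. For (a), note that $\NN^m=A_m\oplus\dots\oplus A_p$ for $m\ge2$, and that $\NN/\NN^2$ is an extension of $M$ by the vector bundle $E/A_p$.
\end{proof}

\begin{proof}[Proof of \ref{sharp}]
We embed $(\PP,\RR)$ in a simpler thickening of $\PP$ and deform to a graded algebra, with a parameter in the line bundle $\Oo(1)$ of $\PP^\delta$. The unwanted cohomology will disappear because $\Oo(-1),\dots,\Oo(-p)$ are acyclic on $\PP^\delta$.

\emph{Construction of $S$.} Choose a surjection $\Oo(-d')^b\to\NN$ with $d'>0$. Let $\TT=\bigoplus_{w=0}^p\TT_w$ be the symmetric algebra of $\Oo(-d')^b$ modulo its terms of degree $>p$. It surjects onto $\RR$. Put
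\[
\fa_m=\TT\quad(m\le0),\qquad\fa_m=\ker(\TT_{\ge m}\to\RR)\quad(m\ge1).
\]
This is a multiplicative filtration by ideals, with $\fa_0/\fa_1=\RR$ and $\fa_{p+1}=0$. For $m\ge1$ the quotient $\fa_m/\fa_{m+1}$ is the kernel of $\TT_m\to\NN^m/\NN^{m+1}$, so it is locally free. Let $\EE$ run through the finitely many bundles $\TT_w$, $\fa_m$, $\fa_m/\fa_{m+1}$. Choose $D>p$ so large that each $\EE(tD)$ has cohomology only in degree $0$ for $t>0$, and only in degree $N$ for $t<0$.

Let $f_0,\dots,f_\delta$ be coordinates on $\PP^\delta$. Let $\Lambda$ be the section ring of $\Oo(D,D)$ on $\PP\times\PP^\delta$, with irrelevant ideal $\m_0$, and let $X_0=\Spec\Lambda\smallsetminus\{\m_0\}$. Write $\EE\langle m\rangle$ for the inverse image of $\EE\boxtimes\Oo(-m)$ on $X_0$. Then
\[
H^*(X_0,\EE\langle m\rangle)=\bigoplus_{t\in\ZZ}H^*(\PP,\EE(tD))\otimes H^*(\PP^\delta,\Oo(tD-m)).
\]
Since $p\le\delta$, this gives, for $0<i<N$,
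\begin{equation}\label{kun}
H^i(X_0,\EE\langle m\rangle)=
\begin{cases}
0&\text{if }1\le m\le p,\\
H^i(\PP,\EE)\otimes k[f]_{-m}&\text{if }m\le0.
\end{cases}
\end{equation}
Consider the $\Oo_{X_0}$-algebra $\cS=\bigoplus_{m\in\ZZ}\fa_m\langle m\rangle$ and the ring
\[
S_0=H^0(X_0,\cS)=\bigoplus_{t,j\ge0}H^0(\PP,\fa_{tD-j}(tD))\otimes k[f]_j\qquad(m=tD-j).
\]
The summands with $0\le m\le p$ are finite $\Lambda$-modules, and together with the $f_i$ they generate $S_0$. So $S_0$ is of finite type over $k$, and its part of bidegree $(0,0)$ is $k$. Let $S$ be its completion at the irrelevant ideal, and let $I=(f_0,\dots,f_\delta)$.

\emph{Depth and grade.} The bundle $\TT$ is a sum of line bundles. By \eqref{kun}, $H^i(X_0,\cS)=0$ for $0<i<N$. So $H^i_{\m_0}(S_0)=0$ for $i\le N$, and $\depth S\ge N+1=q+4$.

For $j\ge1$, the part of $(f)S_0$ of bidegree $(t,j)$ is $H^0(\fa_{m+1}(tD))\otimes k[f]_j$. For $j=0$ and $t>0$, the ring $S_0$ itself vanishes, because $D>p$. Using the choice of $D$ for $t>0$, and $H^0(\PP,\RR)=k$ for $t=0$, we find
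\[
S_0/(f)=H^0\Bigl(X_0,\ \bigoplus_{m=0}^p(\fa_m/\fa_{m+1})\langle m\rangle\Bigr).
\]
By \eqref{kun} and \ref{proj}(b), the sheaf on the right has no $H^1$. Thus $R=S/I$ has depth $\ge3$. It is finite over the completion $\widehat\Lambda$, and $\dim R=N+\delta+1=\dim S-1$. The element $f_0$ is a nonzerodivisor, since $S_0$ lies in a polynomial ring in the $f_i$. So $\grade I=1$.

\emph{The line bundle.} The scheme $Y=U_R$ is a thickening of $Y_{\mathrm{red}}=U_{\widehat\Lambda}$. The algebra $\RR\langle0\rangle$ is both a subalgebra and a quotient of $\cS/(f)$. Hence $L$ pulls back to a line bundle $L_Y$ on $Y$, which is trivial on $Y_{\mathrm{red}}$. It is not trivial on $Y$. Indeed, on the closed subscheme given by $\Oo\oplus M\langle0\rangle$ it is $1+x$, and $x$ remains nonzero in $H^1(X_0,M\langle0\rangle)\otimes\widehat\Lambda$.

Now filter $\cS$ by the ideals
\[
\Fil^r=\bigoplus_m\bigl(\fa_m\cap\TT_{\ge(r+m)/2}\bigr)\langle m\rangle .
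\]
This filtration is multiplicative, with $\Fil^0=\cS$ and $\cS/\Fil^1=\Oo_{X_0}$. Each $\Fil^r/\Fil^{r+1}$ is a finite sum of sheaves $\TT_w\langle m\rangle$ with $m\le0$ and $(\fa_w/\fa_{w+1})\langle m\rangle$ with $1\le m\le p$. By \eqref{kun} it has no $H^1$ on $X_0$, nor on $U_{\widehat\Lambda}$ by flat base change. The ideal $\Fil^{2p+1}$ involves only summands with $m<0$, so it lies in $(f)\cS$. It defines a closed subscheme $Y'$ of $U_S$ which contains $Y$ and has the same support, and $\Pic(Y')\to\Pic(Y_{\mathrm{red}})$ is injective.

If $L_Y$ extended to a neighbourhood of $Y$, the extension would therefore be trivial on $Y'$, and so on $Y$. This is a contradiction.
\end{proof}

\section{Study of parafactoriality for large defect}

\begin{theorem}\label{counter}
For every prime $p$ there is an integer $C$ with the following property. Let $Q$ be a complete regular local ring of residue characteristic $p$ and dimension $n\ge C$. There is a reduced local ring $R$, finite over $Q$ and of dimension $n$, such that
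\[
\delta(R)\le C,\qquad\depth R\ge n-C,\qquad\operatorname{embdim}R\le n+C,
\]
and such that $\Pic(U_R)$ contains an element of order $p$. In particular \textup{(P)} is false, both in characteristic $p$ and in mixed characteristic.
\end{theorem}

We repeat the construction of Section 5 on $U=U_Q$, with modules whose presentations have size independent of $n$. In the lemmas below, $(Q,\m,k)$ is any regular local ring of dimension $n\ge c+5$, where $c\ge3$ is an integer. A finite module, or a coherent sheaf on $U$, is called \emph{$c$-free} if it is free at every prime of height $\le c$.

Let $E$ be a $c$-free module of rank $r$. We use two consequences of the theory of basic elements (\cite{EE}, \cite{Br}):
\begin{enumerate}
\item[(B1)] there are $r+c$ elements of $E$ which generate it at all primes of height $\le c$;
\item[(B2)] if $r\ge c$, there is a map $Q^{r-c}\to E$ which is split injective at these primes.
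\end{enumerate}
Note also that if $\pd E_\fp\le c$ for all $\fp\in U$, then $E$ has no torsion on $U$. Indeed, at an associated prime the projective dimension equals the height.

\begin{lemma}\label{bruns}
Let $E$ be a $c$-free module of positive depth, with $\pd E_\fp\le c$ for $\fp\in U$. There is a map $E\to E'$, inducing an isomorphism on $H^i_\m$ for $i<n-3$, where $E'$ is torsion-free, $c$-free of rank $c$, and has a presentation $Q^{2c}\to Q^{2c}\to E'\to0$. Moreover $\pd E'_\fp\le c$ for $\fp\in U$.
\end{lemma}

\begin{proof}
Choose exact sequences $0\to E_1\to F_0\to E\to0$ and $0\to E_2\to F_1\to E_1\to0$ with $F_0,F_1$ free and $E_2$ of rank $\ge c$. By (B2), $E_2$ has a free submodule such that the quotient $E_2'$ is $c$-free of rank $c$. On $U$ we have $\pd E_2'\le c-2$, and $H^i_\m(E_2)=H^i_\m(E_2')$ for $i<n-1$. So $E_2'$ is torsion-free.

Push out along $E_2\to E_2'$ to get $0\to E_2'\to H\to E_1\to0$. This sequence splits at the primes of height $\le c$. Applying (B1) to the image of $H^*\to E_2'^*$, we find a map $H\to Q^{2c}$ whose restriction to $E_2'$ is split injective at these primes, hence injective. Put $E_1'=Q^{2c}/E_2'$. This module is $c$-free of rank $c$, with $\pd\le c-1$ on $U$. Comparing boundary maps, we see that the induced map $E_1\to E_1'$ is an isomorphism on $H^i_\m$ for $i<n-2$. In particular $E_1'$ is torsion-free.

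The same step, applied to $0\to E_1\to F_0\to E\to0$ and $E_1\to E_1'$, gives the required map $E\to E'=Q^{2c}/E_1'$.
\end{proof}

For $s\le c$, let $\mathcal G(s)$ be the class of $c$-free sheaves on $U$ associated with a finite module of projective dimension $\le s$. These sheaves are torsion-free. By the Auslander--Buchsbaum formula, a $c$-free sheaf $\EE$ lies in $\mathcal G(s)$ if and only if $H^0(U,\EE)$ is finite and
\begin{equation}\label{G}
H^i(U,\EE)=0\qquad\text{for }1\le i\le n-s-2.
\end{equation}
Thus $\mathcal G(s)$ is stable under extensions.

\begin{lemma}\label{tensor}
Let $\EE\in\mathcal G(s)$ and $\EE'\in\mathcal G(s')$. If $s+s'\le c$, then $\EE\otimes\EE'\in\mathcal G(s+s')$. If $rs\le c$, then $\Sym^r\EE\in\mathcal G(rs)$.
\end{lemma}

\begin{proof}
The derived tensor product and the derived symmetric power \cite{DP} of the corresponding modules are represented by finite free complexes of lengths $\le s+s'$ and $\le rs$. Their higher homology vanishes at the primes of height $\le c$. By the acyclicity lemma \cite{PS}, they are resolutions.
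\end{proof}

\begin{lemma}\label{M}
There is a torsion-free $c$-free module $M$ of rank $c$, with a presentation $Q^{2c}\to Q^{2c}$, such that $H^2_\m(M)\simeq k$ and $H^i_\m(M)=0$ for the other $i<n-3$. The extension $M_+$ of $\Oo_U$ by $M$ defined by a generator $x$ of $H^1(U,M)$ lies in $\mathcal G(3)$.
\end{lemma}

\begin{proof}
Apply \ref{bruns} to the second syzygy $\Omega$ of $k$. The last assertion follows from \eqref{G}.
\end{proof}

From now on $Q$ is as in \ref{counter}. Put $s_1=3p$ and $s_j=s_{j-1}+p(s_{j-1}+1)$, and take $c=s_{p-1}$. This integer depends only on $p$. Section 5 applies to $X=U$ and to the extension of \ref{M}.

\begin{lemma}\label{A}
There is a graded $\Oo_U$-algebra $A$, with $A_0=\Oo_U$ and $A_1=M$, such that $A_j$ is free for $1<j<p$ and $B_i\in\mathcal G(c)$ for $i\le p$. Its generic fibre is a polynomial ring with $c$ variables in each of the degrees $1,\dots,p-1$.
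\end{lemma}

\begin{proof}
We construct algebras $A^{(j)}$, for $1\le j<p$, such that $B^{(j)}_i\in\mathcal G(s_j)$ for $i\le p$. By \ref{tensor} we may start with $A^{(1)}=\Sym M$.

Let $1<j<p$, and put $s=s_{j-1}$ and $H=A^{(j-1)}_j$. The sheaf $H$ is locally a direct summand of $B^{(j-1)}_j$, so it is $c$-free and torsion-free. By (B1), applied to its dual, there is an exact sequence $0\to H\to H'\to P\to0$ with $H'$ free and $P$ a $c$-free sheaf of rank $c$. By \eqref{AB} and \eqref{G}, $H^1(U,H)$ is finite, and $H^i(U,H)=0$ for $2\le i\le n-s-2$. Hence $P\in\mathcal G(s+1)$. Put
\[
A^{(j)}=A^{(j-1)}\otimes_{\Sym H}\Sym H',
\]
with $H'$ in degree $j$. The components of degree $<j$ are unchanged, and $A^{(j)}_j=H'$.

Filter $B^{(j)}$ by the number of factors from $H'$. The $r$-th graded piece of $B^{(j)}_i$ is a quotient of $B^{(j-1)}_{i-jr}\otimes\Sym^rP$, and the two agree at the generic point. For $i\le p$ the latter sheaf lies in $\mathcal G(s_j)$, by \ref{tensor}. It is thus torsion-free, and equals the graded piece. So $B^{(j)}_i\in\mathcal G(s_j)$. We take $A=A^{(p-1)}$.
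\end{proof}

\begin{lemma}\label{R}
There is a finite torsion-free $Q$-algebra $R_0=Q\oplus\mathfrak n$, with $\mathfrak n$ a nilpotent ideal, such that:
\begin{enumerate}
\item[(a)] the $Q$-module $\mathfrak n$ has a presentation whose size depends only on $p$;
\item[(b)] $\depth R_0\ge n-c$ and $\Pic(U_{R_0})\simeq\ZZ/p$;
\item[(c)] the generic fibre of $R_0$ is a polynomial ring modulo a monomial ideal.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $A$ as in \ref{A}. The degree in $t$ filters $B_p/A_p$ with graded pieces $A_{p-1},\dots,A_0$, all of which are free except $A_1=M$. Since $B_p\in\mathcal G(c)$, it follows that $H^0(U,A_p)$ and $H^1(U,A_p)$ are finite, that $H^2(U,A_p)$ has length $\le1$, and that $H^i(U,A_p)=0$ for $3\le i\le n-c-2$. By \ref{beta}(iii), $H^2(U,A_p)=k\beta\ne0$. Being locally a direct summand of $B_p$, the sheaf $A_p$ is $c$-free and has $\pd\le c$ at each point.

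A finite set of generators of $H^1(U,A_p)$ defines an extension of a free sheaf by $A_p$. Let $V$ be the module of sections of this extension. Let $G$ be the kernel of $F=Q^{2c}\to M$. For $i<n-c$, the only nonzero group $H^i_\m(G\oplus V)$ is
\[
H^3_\m(G\oplus V)=k\gamma\oplus k\beta .
\]
If $\Omega$ is again the second syzygy of $k$, then
\[
\Ext^1(\Omega,G\oplus V)=\Ext^3(k,G\oplus V)=\Hom(k,H^3_\m(G\oplus V)).
\]
So there is an extension of $\Omega$ by $G\oplus V$ whose boundary map sends a generator of $H^2_\m(\Omega)=k$ to $\gamma+\beta$. Apply \ref{bruns} to this extension, and call the result $E'$. Choose also an embedding of $A_p$ in a free sheaf $\Oo_U^r$ of the same rank, and extend it by zero on $G$. Put $E=E'\oplus Q^r$, and let $\varphi\colon G\oplus A_p\to E$ be the resulting map on $U$. It is injective on $A_p$. For $i<n-c$ the only nonzero $H^i_\m(E)$ is $H^3_\m(E)=k\varphi(\gamma)$, and $\varphi(\beta)=-\varphi(\gamma)$.

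Put $R_0=H^0(U,\RR(\varphi))$. Since $H^1(U,E)=0$, it is an extension of $Q\oplus M\oplus\bigoplus_{1<j<p}H^0(U,A_j)$ by $E$. So it is torsion-free, and (a) holds, because the ranks of $A_2,\dots,A_p$ depend only on $p$. By \ref{beta}(i), the boundary map $H^2_\m(M)\to H^3_\m(E)$ is bijective. Hence $\depth R_0\ge n-c$.

We have $\Pic(U,A')=\{\exp(ax)\}\simeq k$. Since $H^1(U,E)=0$, the group $\Pic(U_{R_0})$ is the kernel of the obstruction map. By \ref{beta}(ii) this map is $a\mapsto(a-a^p)\varphi(\gamma)$. This proves (b).

Finally, at the generic point $F\to M$ splits and $A_p\to E$ is injective. So the generic fibre of $R_0$ is obtained from that of $A/A_{>p}$ by adjoining generators killed by the maximal ideal. This proves (c).
\end{proof}

\begin{proof}[Proof of \ref{counter}]
We perturb the multiplication of $R_0$, using Hartshorne's deformation of monomial ideals \cite{H}. Write the generic fibre as a quotient of a polynomial ring in variables $z_i$, with basis the monomials $z^\alpha$, $\alpha\in\Delta$. Choose distinct elements $a_0,a_1,\ldots$ of $Q$, and put
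\[
z^{(\alpha)}=\prod_i\prod_{j<\alpha_i}(z_i-a_j\tau)\in Q[\tau][z].
\]
The $z^{(\alpha)}$ with $\alpha\notin\Delta$ span an ideal. The quotient is free over $Q[\tau]$ on the remaining $z^{(\alpha)}$, and reduces to the monomial algebra at $\tau=0$. After inverting $\tau$ and finitely many differences $a_j-a_l$, evaluation at the points $(a_{\alpha_i}\tau)_i$, $\alpha\in\Delta$, identifies it with a product of copies of the base ring.

Choose $0\ne h\in\m$ such that these differences are invertible in $Q[1/h]$ and the $z^\alpha$, $\alpha\in\Delta$, form a basis of $R_0[1/h]$. Setting $\tau=h^\nu$ gives a new multiplication on the module $R_0[1/h]$. Since $R_0$ is a finite submodule, for large $\nu$ the new multiplication preserves $R_0$ and agrees with the old one modulo $hR_0$. Let $R$ be the $Q$-module $R_0$ with this multiplication. Then
\[
R/hR=R_0/hR_0,\qquad R[1/h]\simeq Q[1/h]^\Delta .
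\]
So $R$ is local and reduced, and $\depth R\ge n-c\ge5$.

By \ref{lefcor}, with $q=1$ and $\delta=0$, we have $\Pic(U_R)\simeq\Pic(U_{R/hR})$. The map $\Pic(U_{R_0})\to\Pic(U_{R_0/hR_0})$ is injective by \cite[XI 3.16]{SGA2}, because $\depth R_0\ge4$. Thus $\Pic(U_R)$ contains $\ZZ/p$.

Suppose that the module $\mathfrak n$ is presented with $b$ generators and $a$ relations. Then $R$ is the quotient of a power series ring over $Q$ in $b$ variables by $a$ linear relations and the $b(b+1)/2$ relations of the multiplication table. By \ref{R}(a), this bounds $\delta(R)$ and $\operatorname{embdim}R-n$ in terms of $p$ alone.
\end{proof}

\section{Problems}

\begin{problem}
What is the least defect of a counterexample to (P) with residue characteristic $p$? It is at least $p$ by \ref{para}, and finite by \ref{counter}. The ring $S$ of \ref{sharp} is not a complete intersection, so that theorem does not decide whether the answer is $p$.
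\end{problem}

\begin{problem}
Is (P) true in all characteristics for normal rings, or for Cohen--Macaulay rings? The rings constructed in Section 7 are not normal. A positive answer for normal rings would remove the condition on the characteristic from \ref{samuel}.
\end{problem}

\begin{thebibliography}{SGA2}

\bibitem[Bh]{Bh} B.~Bhatt, \emph{Completions and derived de Rham cohomology}, arXiv:1207.6193.

\bibitem[BdJ]{BdJ} B.~Bhatt and A.~J.~de Jong, \emph{Lefschetz for local Picard groups}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{47} (2014), 833--849.

\bibitem[Br]{Br} W.~Bruns, \emph{``Jede'' endliche freie Aufl\"osung ist freie Aufl\"osung eines von drei Elementen erzeugten Ideals}, J. Algebra \textbf{39} (1976), 429--439.

\bibitem[\v CS]{CS} K.~\v Cesnavi\v cius and P.~Scholze, \emph{Purity for flat cohomology}, Ann. of Math. \textbf{199} (2024), 51--180.

\bibitem[Cu]{Cu} S.~D.~Cutkosky, \emph{Purity of the branch locus and Lefschetz theorems}, Compositio Math. \textbf{96} (1995), 173--195.

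\bibitem[DT]{DT} H.~Dao and S.~Takagi, \emph{On the relationship between depth and cohomological dimension}, Compositio Math. \textbf{152} (2016), 876--888.

\bibitem[DP]{DP} A.~Dold and D.~Puppe, \emph{Homologie nicht-additiver Funktoren. Anwendungen}, Ann. Inst. Fourier \textbf{11} (1961), 201--312.

\bibitem[EE]{EE} D.~Eisenbud and E.~G.~Evans, \emph{Generating modules efficiently: theorems from algebraic $K$-theory}, J. Algebra \textbf{27} (1973), 278--305.

\bibitem[EGA]{EGA} A.~Grothendieck and J.~Dieudonn\'e, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique} III, premi\`ere partie, Publ. Math. IH\'ES \textbf{11} (1961).

\bibitem[F]{F} G.~Faltings, \emph{Algebraisation of some formal vector bundles}, Ann. of Math. \textbf{110} (1979), 501--514.

\bibitem[H]{H} R.~Hartshorne, \emph{Connectedness of the Hilbert scheme}, Publ. Math. IH\'ES \textbf{29} (1966), 5--48.

\bibitem[HO]{HO} R.~Hartshorne and A.~Ogus, \emph{On the factoriality of local rings of small embedding codimension}, Comm. Algebra \textbf{1} (1974), 415--437.

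\bibitem[K]{K} J.~Koll\'ar, \emph{Grothendieck--Lefschetz type theorems for the local Picard group}, arXiv:1211.0317.

\bibitem[L]{L} G.~Lyubeznik, \emph{\'Etale cohomological dimension of algebraic varieties}, Ann. of Math. \textbf{137} (1993), 71--128.

\bibitem[MS]{MS} A.~Mathew and V.~Stojanoska, \emph{The Picard group of topological modular forms via descent theory}, Geom. Topol. \textbf{20} (2016), 3133--3217.

\bibitem[M]{M} D.~Mumford, \emph{Lectures on curves on an algebraic surface}, Ann. of Math. Studies 59, Princeton, 1966.

\bibitem[PS]{PS} C.~Peskine and L.~Szpiro, \emph{Dimension projective finie et cohomologie locale}, Publ. Math. IH\'ES \textbf{42} (1973), 47--119.

\bibitem[Q]{Q} D.~Quillen, \emph{On the (co-)homology of commutative rings}, Proc. Sympos. Pure Math. \textbf{17} (1970), 65--87.

\bibitem[R]{R} M.~Raynaud, \emph{Th\'eor\`emes de Lefschetz en cohomologie des faisceaux coh\'erents et en cohomologie \'etale. Application au groupe fondamental}, Ann. Sci. \'Ec. Norm. Sup. \textbf{7} (1974), 29--52.

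\bibitem[SGA2]{SGA2} A.~Grothendieck, \emph{Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux}, with an expos\'e by M.~Raynaud, edited by Y.~Laszlo, Documents Math\'ematiques 4, Soc. Math. France, 2005.

\end{thebibliography}

\end{document}
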